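\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fX}{\mathfrak X}
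\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Reduction and non-abelian duality in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two generalized K\"ahler manifolds are Poisson--Lie $T$-dual if and
only if they are the two reductions of one bi-Hamiltonian generalized K\"ahler
manifold. The Drinfeld double need not be abelian or factorizable. S.~Hu
obtained duality from reduction under the assumption that each of the two groups
preserves one of the generalized complex structures. We show that this
assumption forces the double to be abelian, and we replace it by a condition
which is necessary and sufficient for reduction. The double acts on the common
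level set of the moment maps, and an example shows that the two Hamiltonian
actions cannot be required to combine into an action of the double away from it.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In this article we identify the Poisson--Lie $T$-duality of generalized K\"ahler
manifolds with a pair of Hamiltonian reductions. The idea is due to Hu
\cite{Hu}. A generalized K\"ahler manifold $(M,\cJ_1,\cJ_2)$ carries two Poisson
structures $\pi_1$ and $\pi_2$. For a Poisson Lie group $G$ with dual $\hat G$,
one may therefore ask for two moment maps in the sense of Lu \cite{Lu},
$$\mu:(M,\pi_1)\to\hat G\quad\text{and}\quad\hat\mu:(M,\pi_2)\to G,$$
with the same level set $M_0$ over the identity elements, and compare the
quotients $Q=M_0/G$ and $\hat Q=M_0/\hat G$. Hu proves that $Q$ is generalized
K\"ahler when $G$ preserves $\cJ_2$ \cite[Theorem 3.21]{Hu}. If moreover $G$ is
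factorizable, $\hat G$ preserves $\cJ_1$, and the two actions form an action of
the double $\tilde G$ on $M$, then under some regularity assumptions $Q$ and
$\hat Q$ are dual, and for tori this is $T$-duality with $H$-flux
\cite[Theorems 4.6 and 5.8]{Hu}. That paper gives no non-abelian example, and it
does not show that a given dual pair comes from such an $M$.

We begin with the invariance hypothesis. Let $K$ be the conormal bundle of
$M_0$, let $\cG=-\cJ_1\cJ_2$ and $W=(K+\cJ_1K+\cJ_2K+\cG K)^\perp$, and let
$\cL_\tau$ be the Lie derivative along the action of $\tau\in\g$.

\vspace{0.1in}\noindent
{\bf Theorems \ref{red:thm}, \ref{red:rigid}.} {\it Suppose that the identity is
a regular value of $\mu$ and that $G$ acts freely and properly on $M_0$
(assumption \ref{red:assum}). The generalized K\"ahler structure reduces to $Q$
if and only if $\la(\cL_\tau\cJ_2)W,W\ra=0$ for all $\tau\in\g$. On the other
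hand, if the action preserves any one of $\cJ_1$, $\cJ_2$, $\cG$, even at a
single point of $M_0$, then the Poisson structure of $G$ is zero.}
\vspace{0.1in}

\noindent
Thus the K\"ahler reduction theorem of \cite{Hu} applies only to ordinary
Hamiltonian actions, and its duality theorems apply only to abelian doubles
(corollary \ref{bi:abelian}). We drop the invariance altogether, and call $M$
\emph{bi-Hamiltonian} if the two actions combine on $M_0$ into a free and proper
action of $\tilde G$ (definition \ref{bi:def}). Here $\tilde G$ is any connected
Lie group with closed connected subgroups $G$ and $\hat G$ whose Lie algebras
form a Manin triple. Our main result says that this notion accounts for all dual
pairs.

\vspace{0.1in}\noindent
{\bf Theorems \ref{bi:dual}, \ref{real:main}.} {\it Two generalized K\"ahler
manifolds are Poisson--Lie $T$-dual with respect to $(\tilde G,G,\hat G)$ if and
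only if they are the reductions $\mu^{-1}(\hat e)/G$ and
$\hat\mu^{-1}(e)/\hat G$ of a bi-Hamiltonian generalized K\"ahler manifold $M$.
The level set $M_0$ is the correspondence space of the dual pair.}
\vspace{0.1in}

\noindent
The statement is global in $Q$ and $\hat Q$, and nothing is assumed compact.
Every such $(\tilde G,G,\hat G)$ occurs (corollary \ref{real:exist}). When
$\tilde G$ is abelian, the manifold $M$ that we construct is bi-Hamiltonian in
the original sense of \cite{Hu} (proposition \ref{real:torus}).

In general our $M$ is a neighbourhood of $M_0$, on which $\g$ and $\hg$ act
infinitesimally. One would like these two actions to satisfy the relations of
the double on all of $M$, as they do in \cite{Hu}. This is impossible in
general, even in the factorizable case.

\vspace{0.1in}\noindent
{\bf Theorem \ref{obs:thm}, \S\ref{obs:example}.} {\it For the standard double
of $G=SL_2(\CC)$, there is no bi-Hamiltonian manifold on which the two actions
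form an action of the Lie algebra of $\tilde G$ in a neighbourhood of $M_0$.}
\vspace{0.1in}

We now describe the earlier work. Poisson--Lie $T$-duality was introduced by
Klim\v c\'ik and \v Severa \cite{KS}, and we use \v Severa's formulation
\cite{Severa}. It starts from a principal $\tilde G$-bundle $P$, the
\emph{correspondence space}, with an equivariant exact Courant algebroid:
$$\xymatrix@R=1.4pc{
 & P \ar[dl]_{/G} \ar[dr]^{/\hat G} & \\
Q \ar[dr] & & {\hat Q} \ar[dl] \\
 & {\tilde Q=P/\tilde G} &
}$$
Dual structures on $Q$ and $\hat Q$ are those pulled back from one transitive
Courant algebroid on $\tilde Q$. For tori this is the duality of \cite{BEM}, in
the form given by Cavalcanti and Gualtieri \cite{CG}, who showed that it
transports invariant generalized K\"ahler structures. De Fraja, Marotta and
Szabo \cite{DMS} have extended this transport to general $T$-duality relations.
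These results do not provide a generalized K\"ahler manifold around $P$, nor
moment maps. Generalized K\"ahler reduction for invariant structures is
developed in \cite{BCG,LT,SX}, and the reduction of one generalized complex
structure along a submanifold in \cite{Zambon}.

In the physics literature, Ro\v cek and Verlinde \cite{RV} showed that a pair of
$\sigma$-models which are dual along an isometry are two quotients of a larger
model, and extended this to $N=2$ superspace. This is the local, abelian
ancestor of theorem \ref{real:main}. Poisson--Lie duality for $N=2$ WZW models
was studied by Parkhomenko \cite{Park}.

The article is organized as follows. After the preliminaries in \S\ref{pre}, we
treat a single action in \S\ref{red} and pass from reduction to duality in
\S\ref{bi}. The converse is the main work. In \S\ref{model} we attach to every
Manin triple $(\tg,\g,\hg)$ a generalized K\"ahler structure on the transitive
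Courant algebroid $\tg\times\TT N$, where $N$ is a ball, such that $\cJ_1$ and
$\cJ_2$ map the cotangent space at the centre onto $\g$ and $\hg$. The ball is
found as a Lagrangian submanifold, following an idea of \'Alvarez, Gualtieri and
Jiang \cite{AGJ} (see remark \ref{model:credit}). In \S\ref{real} we couple this
structure to a dual pair and obtain $M\subset P\times N$. The obstruction is in
\S\ref{obs}. The moment maps are constructed in the appendix, \S\ref{app}, using
Geudens' uniqueness theorem for coisotropic embeddings \cite{Geudens}.

\section{Preliminaries}\label{pre}

This section fixes conventions and collects known facts, for which we refer to
\cite{BCG,Gu1,Gu2,LW,Severa}.

\subsection{}\label{pre:courant}
All Courant algebroids $E\to M$ in this article have surjective anchor $a$. We
regard $T^*M$ as a subbundle of $E$ by $\la\alpha,\fX\ra=\alpha(a\fX)$. The
Loday bracket $*$ satisfies
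\begin{equation}\label{pre:rules}
\begin{gathered}
\fX*\fY+\fY*\fX=d\la\fX,\fY\ra,\qquad \fX*(f\fY)=f\,\fX*\fY+(a(\fX)f)\,\fY,\\
\fX*\alpha=\cL_{a\fX}\alpha,\qquad \alpha*\fX=-\iota_{a\fX}d\alpha,
\end{gathered}
\end{equation}
and $\fX*$ is a derivation of the bracket and of the pairing. Hence an isotropic
subbundle is involutive as soon as it is spanned by sections whose brackets lie
in it. On any isotropic subbundle, $\la\fX*\fY,\fZ\ra$ is tensorial and totally
skew.

We write $\cT M$ for an exact Courant algebroid, i.e.\ one with $\ker a=T^*M$,
and $\TT M=TM\oplus T^*M$ for the untwisted one. The \emph{curvature} of an
isotropic splitting $TM\to\cT M$ is the closed $3$-form $\la\fX*\fY,\fZ\ra$ on
its image. The graph of a $2$-form $\omega$ in $\TT M$ has curvature $d\omega$.
A submanifold $M_0$ with conormal bundle $K$ inherits the exact Courant
algebroid $\cT M_0=K^\perp/K$. Its bracket is computed by extending sections of
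$K^\perp$ to $M$ in any way.

\subsection{}
A \emph{generalized complex structure} on $E$ is an orthogonal $\cJ$ with
$\cJ^2=-1$ whose $i$-eigenbundle $L$ is involutive. A \emph{generalized K\"ahler
structure} is a commuting pair $(\cJ_1,\cJ_2)$ of these such that
$\la\cG\cdot,\cdot\ra$ is positive definite, where $\cG=-\cJ_1\cJ_2$. A
\emph{generalized K\"ahler manifold} (an extended K\"ahler manifold in
\cite{Hu}) is a manifold with such a structure on an exact Courant algebroid.
Put $\ell_+=L_1\cap L_2$ and $\ell_-=L_1\cap\bar L_2$.

\begin{lemma}\label{pre:ell}
A generalized K\"ahler structure on $E$ is the same as a pair of isotropic
involutive subbundles $\ell_\pm\subset E_\CC$ with
$\rk\ell_++\rk\ell_-=\frac12\rk E$, such that $\ell_+$ is orthogonal to $\ell_-$
and to $\bar\ell_-$, and $\pm\la v,\bar v\ra>0$ for $0\ne v\in\ell_\pm$.
\end{lemma}
\begin{proof}
The algebraic conditions say that $L_1=\ell_+\oplus\ell_-$ and
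$L_2=\ell_+\oplus\bar\ell_-$ define commuting orthogonal complex structures with
$\cG$ positive. If $L_1$ and $L_2$ are involutive, so are $\ell_\pm$.
Conversely, suppose that $\ell_\pm$ are involutive. Then the totally skew tensor
$\la\fX*\fY,\fZ\ra$ on $L_j$ vanishes whenever two arguments lie in the same
summand. Hence it is zero, and the maximal isotropic $L_j$ is involutive.
\end{proof}

\subsection{}
A generalized complex structure defines a Poisson structure $\pi$, with
$\pi\alpha=\pi(\alpha,\cdot)=a(\cJ\alpha)$. Let
$[\alpha,\beta]_\pi=\cL_{\pi\alpha}\beta-\iota_{\pi\beta}d\alpha$. Taking the
bracket of the sections $\cJ\alpha+i\alpha$ and $\cJ\beta+i\beta$ of $L$ gives
\begin{equation}\label{pre:koszul}
\cJ\alpha*\cJ\beta=\cJ[\alpha,\beta]_\pi .
\end{equation}

\subsection{}\label{pre:action}
Groups are connected and act on the right, so that the map $\xi\mapsto\xi_P$ to
generating vector fields preserves brackets. Let $H$ be a Lie group with an
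invariant symmetric pairing on $\fh$, which is either zero or non-degenerate. A
\emph{principal action} of $H$ on $\cT P$ is a linear map
$\rho:\fh\to\Gamma(\cT P)$, preserving brackets and pairings, such that the
operators $\rho(\xi)*$ integrate to an action of $H$ on the bundle $\cT P$ which
is free and proper on $P$.

If the pairing is non-degenerate, then $\rho(\fh)^\perp/H$ is a Courant
algebroid on $P/H$, with the bracket of invariant sections. If the pairing is
zero, then $(\rho(\fh)^\perp/\rho(\fh))/H$ is an exact Courant algebroid on
$P/H$. Its bracket may be computed from arbitrary lifts to $\rho(\fh)^\perp$.
Indeed, these differ from invariant lifts by sums of terms $f\rho(\xi)$, which
by \eqref{pre:rules} change the bracket by a section of $\rho(\fh)$.

\subsection{}\label{pre:double}
Let $G$ be a Poisson Lie group of dimension $m$ and $(\hat G,\hat\pi)$ a dual
group, with identity $\hat e$. For $\tau\in\g=\hg^*$, let $\hat\theta_\tau$ be
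the corresponding left invariant $1$-form on $\hat G$. Then
\begin{equation}\label{pre:theta}
\hat\pi(\hat e)=0,\qquad
[\hat\theta_\tau,\hat\theta_{\tau'}]_{\hat\pi}=\hat\theta_{[\tau,\tau']},\qquad
d\hat\theta_\tau|_{\hat e}=-\delta(\tau),
\end{equation}
where $\delta(\tau)=\la\tau,[\cdot,\cdot]\ra\in\wedge^2\hg^*$ is the
cocommutator. The Poisson structure of $G$ is zero if and only if $\delta=0$,
i.e.\ $\hg$ is abelian. The forms $\theta_{\hat\tau}$ on $G$ are defined in the
same way.

By a \emph{double} $(\tilde G,G,\hat G)$ we mean a connected Lie group
$\tilde G$ with closed connected subgroups $G$ and $\hat G$ whose Lie algebras
form a Manin triple. That is, $\tg=\g\oplus\hg$ has a non-degenerate invariant
symmetric pairing for which $\g$ and $\hg$ are isotropic. We do not assume that
$\tilde G=G\hat G$. The two subgroups are dual Poisson Lie groups, with
\begin{equation}\label{pre:pi}
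\hat\pi(\hat\theta_\tau,\hat\theta_{\tau'})(\hat g)
=\la\pr_{\hg}\Ad_{\hat g}\tau,\Ad_{\hat g}\tau'\ra ,
\end{equation}
and symmetrically for $G$.

The bundle $E_Z=Z\times\tg$ over $Z=G\backslash\tilde G$ is an exact Courant
algebroid. On constant sections the bracket is that of $\tg$ and the anchor is
the action on $Z$. These sections generate the action
$(z,\xi)\cdot d=(zd,\Ad_d^{-1}\xi)$ of $\tilde G$. This construction uses only
that $G$ is closed and that $\g=\g^\perp$.

\section{Poisson Lie reduction and rigidity}\label{red}

Let $(M,\cJ_1,\cJ_2)$ be a generalized K\"ahler manifold, $G$ a Poisson Lie
group, and $\mu:(M,\pi_1)\to\hat G$ a Poisson map. Put
$$\alpha_\tau=\mu^*\hat\theta_\tau,\qquad \fX_\tau=\cJ_1\alpha_\tau,\qquad
\cL_\tau=\fX_\tau*\qquad(\tau\in\g).$$
By \eqref{pre:koszul} and \eqref{pre:theta} we have
$\fX_\tau*\fX_{\tau'}=\fX_{[\tau,\tau']}$. This is the Hamiltonian action with
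moment map $\mu$ of \cite[Definition 3.11]{Hu}, in infinitesimal form.

If $\hat e$ is a regular value, then the $\alpha_\tau$ span the conormal bundle
$K$ of $M_0=\mu^{-1}(\hat e)$. Since $\hat\pi(\hat e)=0$, we have
$\cJ_1K\subset K^\perp$. Thus $\fX_\tau$ defines a section $\rho(\tau)$ of
$\cT M_0$. The map $\rho$ preserves brackets and has isotropic image.

\begin{assumption}\label{red:assum}
The identity $\hat e$ is a regular value of $\mu$, the level set $M_0$ is not
empty, and $\rho$ is a principal action of $G$ on $\cT M_0$.
\end{assumption}

\subsection{}\label{red:linear}
We keep this assumption in the rest of the section. Let $p:M_0\to Q=M_0/G$ be
the quotient and $\cT Q$ the reduced Courant algebroid. The following linear
algebra is that of \cite{BCG,Hu,LT}. As the action is free, $a$ is injective on
$\cJ_1K$. So $\cK=K\oplus\cJ_1K$ is a direct sum, and it is isotropic. Since
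$\cG$ is positive,
$$\cT M|_{M_0}=\cK\oplus\cG\cK\oplus W,\qquad \cK^\perp=\cK\oplus W,$$
where
$$W=(\cK+\cG\cK)^\perp=(K+\cJ_1K+\cJ_2K+\cG K)^\perp .$$
Hence $W\cong\cK^\perp/\cK=p^*\cT Q$, and $W$ is stable under $\cJ_1$ and
$\cJ_2$. We say that \emph{the reduction exists} if $(\cJ_1,\cJ_2)|_W$ is the
pull-back of a generalized K\"ahler structure on $\cT Q$.

\begin{lemma}\label{red:deriv}
Let $F_\tau v=\iota_{av}d\alpha_\tau$ for $v\in\cT M$. Then
$\cL_\tau\cJ_1=-(F_\tau+\cJ_1F_\tau\cJ_1)$. Along $M_0$, the map $F_\tau$ takes
values in $K$ and vanishes on $K^\perp$, and $\cL_\tau\cJ_1$ vanishes on
$\cK^\perp$.
\end{lemma}
\begin{proof}
Let $v\in\Gamma(L_1)$. Since $\fX_\tau+i\alpha_\tau\in\Gamma(L_1)$, the section
$(\fX_\tau+i\alpha_\tau)*v=\cL_\tau v-iF_\tau v$ lies in $L_1$. Therefore
$$(\cL_\tau\cJ_1)v=(i-\cJ_1)\cL_\tau v=(i-\cJ_1)\,iF_\tau v
=-F_\tau v-\cJ_1F_\tau\cJ_1v .$$
Both sides are real operators, which proves the formula. The claims on $F_\tau$
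follow from $d\alpha_\tau=\mu^*d\hat\theta_\tau$ and $a(K^\perp)=\ker d\mu$.
Finally, if $v\in\cK^\perp$ then both $v$ and $\cJ_1v$ lie in $K^\perp$.
\end{proof}

The next theorem makes precise the observation of \cite[Remark 3.22]{Hu} that
only a part of $\cJ_2$ has to be invariant.

\begin{theorem}\label{red:thm}
The reduction exists if and only if
\begin{equation}\label{red:cond}
\la(\cL_\tau\cJ_2)w,w'\ra=0\quad\text{for all }\tau\in\g\text{ and }w,w'\in W .
\end{equation}
\end{theorem}
\begin{proof}
The operator $\cL_\tau$ acts on sections of $\cT M|_{M_0}$ and preserves $\cK$
and $\cK^\perp$. The induced operator $\nabla_\tau$ on $W\cong\cK^\perp/\cK$
generates the $G$-action on $p^*\cT Q$, and
$\la\nabla_\tau w,w'\ra=\la\cL_\tau w,w'\ra$. Since $\cJ_j$ is skew and
preserves $W$,
$$\la(\nabla_\tau\cJ_j)w,w'\ra
=\la\cL_\tau(\cJ_jw),w'\ra+\la\cL_\tau w,\cJ_jw'\ra
=\la(\cL_\tau\cJ_j)w,w'\ra .$$
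For $j=1$ this vanishes by lemma \ref{red:deriv}. As $G$ is connected,
$\cJ_1|_W$ always descends to $\cT Q$, and $\cJ_2|_W$ descends if and only if
\eqref{red:cond} holds.

It remains to show that the descended pair is integrable. A vector in $\ell_\pm$
is an eigenvector of $\cJ_1$, $\cJ_2$ and $\cG$. So if it is orthogonal to $K$,
it lies in $W_\CC$, and
$$\ell^0_\pm:=\ell_\pm\cap W_\CC=\ell_\pm\cap K^\perp_\CC .$$
Extend two sections of $\ell^0_\pm$ to sections of $\ell_\pm$. Their bracket
lies in $\ell_\pm$, and along $M_0$ it lies in $K^\perp_\CC$. Thus the image of
$\ell_\pm^0$ in $(\cT M_0)_\CC$ is involutive. By \S\ref{pre:action}, the
subbundle of $(\cT Q)_\CC$ to which it descends is involutive as well. Now apply
lemma \ref{pre:ell}.
\end{proof}

In contrast with \eqref{red:cond}, invariance of the whole of $\cJ_2$ is very
restrictive.

\begin{theorem}\label{red:rigid}
Let $\tau\in\g$ and $x\in M_0$. If one of $\cL_\tau\cJ_1$, $\cL_\tau\cJ_2$,
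$\cL_\tau\cG$ vanishes at $x$, then $\delta(\tau)=0$. In particular, if the
action preserves $\cJ_2$, then the Poisson structure of $G$ is zero and the
action preserves $\cJ_1$ too.
\end{theorem}
\begin{proof}
We work in the fibre at $x$. The map $\Lambda=\cL_\tau\cJ_1$ anticommutes with
$\cJ_1$, and $\Lambda K=0$ by lemma \ref{red:deriv}. We claim that
$\Lambda\cG K=0$. This is clear if $\Lambda=0$. If $\cL_\tau\cG=0$, then
differentiating $[\cJ_1,\cG]=0$ shows that $\Lambda$ commutes with $\cG$, and
the claim follows. If $\cL_\tau\cJ_2=0$, then in the same way $\Lambda$ commutes
with $\cJ_2$, and $\Lambda\cG=\cJ_1\Lambda\cJ_2=\cJ_1\cJ_2\Lambda$ vanishes on
$K$.

So for $k\in K$ we have
$$F_\tau\cG k+\cJ_1F_\tau\cJ_1\cG k=0 .$$
The first term lies in $K$ and the second in $\cJ_1K$. As $K\cap\cJ_1K=0$, we
get $F_\tau\cG K=0$. But $\cT_xM=K^\perp\oplus\cG K$ and $F_\tau K^\perp=0$, so
$F_\tau=0$. This says that $\mu^*d\hat\theta_\tau$ vanishes at $x$. Since $\mu$
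is a submersion there, $\delta(\tau)=0$.

If $\delta=0$, then every $\hat\theta_\tau$ is closed, and $\cL_\tau\cJ_1=0$ on
$M$ by lemma \ref{red:deriv}.
\end{proof}

\section{Bi-Hamiltonian action and duality}\label{bi}

From now on $(\tilde G,G,\hat G)$ is a double.

\subsection{}\label{bi:severa}
We first recall the duality, following \cite{Severa}. Let $\rho$ be a principal
action of $\tilde G$ on $\cT P$. By \S\ref{pre:action} we get a Courant
algebroid $\cC=\rho(\tg)^\perp/\tilde G$ on $\tilde Q=P/\tilde G$, and exact
Courant algebroids $\cT Q$ on $Q=P/G$ and $\cT\hat Q$ on $\hat Q=P/\hat G$.
Since $\rho(\g)^\perp=\rho(\g)\oplus\rho(\tg)^\perp$, and likewise for $\hg$,
\begin{equation}\label{bi:pull}
\cT Q=\rho(\tg)^\perp/G,\qquad \cT\hat Q=\rho(\tg)^\perp/\hat G .
\end{equation}
These bundles are the pull-backs of $\cC$, and pulling back sections preserves
brackets. So a generalized K\"ahler structure on $\cC$ induces one on $\cT Q$
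and one on $\cT\hat Q$.

\begin{defn}\label{bi:tdual}
Generalized K\"ahler manifolds $Q$ and $\hat Q$ obtained in this way are
\emph{Poisson--Lie $T$-dual}, with \emph{correspondence space} $(P,\cT P,\rho)$.
\end{defn}

\begin{defn}\label{bi:def}
A \emph{bi-Hamiltonian manifold} for $(\tilde G,G,\hat G)$ is a generalized
K\"ahler manifold $M$ with Poisson maps $\mu:(M,\pi_1)\to\hat G$ and
$\hat\mu:(M,\pi_2)\to G$ such that
\begin{enumerate}
\item the identity elements are regular values, with the same non-empty level
set $M_0=\mu^{-1}(\hat e)=\hat\mu^{-1}(e)$;
\item the sections
$\fX_{\tau+\hat\tau}=\cJ_1\mu^*\hat\theta_\tau+\cJ_2\hat\mu^*\theta_{\hat\tau}$,
for $\tau\in\g$ and $\hat\tau\in\hg$, induce a principal action $\rho$ of
$\tilde G$ on $\cT M_0$.
\end{enumerate}
\end{defn}

Assumption \ref{red:assum} then holds for $(\cJ_1,\mu,G)$ and for
$(\cJ_2,\hat\mu,\hat G)$. By theorem \ref{red:thm}, both reductions exist
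exactly when
\begin{equation}\label{bi:cond}
\la(\cL_\tau\cJ_2)W,W\ra=0=\la(\cL_{\hat\tau}\cJ_1)W,W\ra
\qquad(\tau\in\g,\ \hat\tau\in\hg).
\end{equation}

\begin{theorem}\label{bi:dual}
If the two reductions $Q$ and $\hat Q$ of a bi-Hamiltonian manifold exist, then
they are Poisson--Lie $T$-dual, with correspondence space $(M_0,\cT M_0,\rho)$.
\end{theorem}
\begin{proof}
The bundle $W$ is the same for both reductions. The projection
$K^\perp\to\cT M_0$ maps it injectively into $\rho(\tg)^\perp$. Both bundles
have rank $2\dim M-4m$, so $W\cong\rho(\tg)^\perp$. Under this isomorphism the
identifications of \S\ref{red:linear} become \eqref{bi:pull}. Since both
reductions exist, $(\cJ_1,\cJ_2)|_W$ is invariant under $G$ and under $\hat G$.
These groups generate $\tilde G$, so the pair descends to $\cC$. We saw in the
proof of theorem \ref{red:thm} that $\ell^0_\pm$ are involutive in
$(\cT M_0)_\CC$, so their $\tilde G$-invariant sections are closed under the
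bracket. By lemma \ref{pre:ell} we have a generalized K\"ahler structure on
$\cC$, and it induces the two reduced structures.
\end{proof}

Definition 4.1 of \cite{Hu} asks for $\cL_\tau\cJ_2=0$ and
$\cL_{\hat\tau}\cJ_1=0$ in place of \eqref{bi:cond}.

\begin{corollary}\label{bi:abelian}
Suppose that assumption \ref{red:assum} holds for $(\cJ_1,\mu,G)$ and for
$(\cJ_2,\hat\mu,\hat G)$, that $\g$ preserves $\cJ_2$, and that $\hg$ preserves
$\cJ_1$. Then $\tg$ is abelian.
\end{corollary}
\begin{proof}
By theorem \ref{red:rigid}, applied to each action, $\hg$ and $\g$ are abelian.
By invariance of the pairing, $[\g,\hg]$ is then orthogonal to $\g$ and to
$\hg$, so it is zero.
\end{proof}

\begin{remark}
The proof of theorem \ref{red:rigid} uses only that the moment map is a
submersion and the action is locally free at one point of the level set. It is
not affected by the choice of left or right conventions. So the double is
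abelian whenever the hypotheses of \cite[Theorem 4.6]{Hu} hold with
$M_0\neq\emptyset$.
\end{remark}

\section{A generalized K\"ahler structure for each Manin triple}\label{model}

Let $(\tg,\g,\hg)$ be any real Manin triple, with $\dim\g=m$. For a manifold
$N$, let $\tg\times\TT N$ be the product of $\TT N$ with $\tg$, regarded as a
Courant algebroid over a point. For $u,v:N\to\tg$ its bracket is
\begin{equation}\label{model:bracket}
\begin{split}
(u+X+\alpha)*(v+Y+\beta)={}&([u,v]+Xv-Yu)+[X,Y]\\
&+(\cL_X\beta-\iota_Yd\alpha+\la du,v\ra).
\end{split}
\end{equation}
Fix a linear map $\sigma:\g\to\hg$ such that $\la\sigma\tau,\tau'\ra$ is
symmetric and positive definite. It need not be invariant.

\begin{theorem}\label{model:thm}
There are an open ball $N\subset\RR^m$ around $0$, a generalized K\"ahler
structure on $\tg\times\TT N$, and an isomorphism $\g\to T_0^*N$,
$\tau\mapsto k_\tau$, such that
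$$\cJ_1k_\tau=\tau\quad\text{and}\quad\cJ_2k_\tau=\sigma\tau
\qquad\text{for all }\tau\in\g .$$
\end{theorem}

\subsection{}
We look for $\ell_\pm$ as graphs over $T_\CC N$. The pairing is extended complex
bilinearly. For $\tg_\CC$-valued $1$-forms $A$ and $A'$, define a $2$-form and a
$3$-form by
$$\la A\wedge A'\ra(X,Y)=\la AX,A'Y\ra-\la AY,A'X\ra,\qquad
C_A(X,Y,Z)=\la[AX,AY],AZ\ra .$$
We call $A$ \emph{flat} if $dA(X,Y)=-[AX,AY]$. For a complex $2$-form $B$, put
$$s_{A,B}(X)=AX+X+\iota_XB-\tfrac12\la AX,A(\cdot)\ra
\ \in\ (\tg\times\TT N)_\CC .$$

\begin{lemma}\label{model:lemma}
Let $A$ and $A'$ be flat, and put $\Delta=A-A'$.
\begin{enumerate}
\item $\la s_{A,B}(X),s_{A',B'}(Y)\ra
=\bigl(B-B'+\frac12\la A\wedge A'\ra\bigr)(X,Y)-\frac12\la\Delta X,\Delta Y\ra$.
\item $d\la A\wedge A'\ra=C_{A'}-C_A+C_\Delta$.
\item If $dB=\frac12C_A$, the image of $s_{A,B}$ is isotropic and involutive.
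\end{enumerate}
\end{lemma}
\begin{proof}
Both sides of $(1)$ expand to
$$(B-B')(X,Y)+\la AX,A'Y\ra-\tfrac12\la AX,AY\ra-\tfrac12\la A'X,A'Y\ra .$$
Part $(2)$ is the Polyakov--Wiegmann identity. By flatness,
$$d\la A\wedge A'\ra(X,Y,Z)
=\sum_{\rm cyclic}\bigl(\la[A'X,A'Y],AZ\ra-\la[AX,AY],A'Z\ra\bigr),$$
and these are the mixed terms in the expansion of $C_\Delta$.

In $(3)$, isotropy follows from $(1)$. Let $X,Y,Z$ be coordinate vector fields.
By \eqref{model:bracket}, the vector part of $s_{A,B}(X)*s_{A,B}(Y)$ is zero,
and its $\tg_\CC$-part is $[AX,AY]+dA(X,Y)=0$. Its $1$-form part, evaluated on
$Z$, is $dB(X,Y,Z)$ plus
\begin{align*}
&\la Z(AX),AY\ra
-\tfrac12\bigl(X\la AY,AZ\ra-Y\la AX,AZ\ra+Z\la AX,AY\ra\bigr)\\
&\qquad=-\tfrac12\bigl(\la dA(X,Y),AZ\ra+\la dA(X,Z),AY\ra
+\la dA(Z,Y),AX\ra\bigr)\\
&\qquad=-\tfrac12C_A(X,Y,Z).
\end{align*}
So $s_{A,B}(X)*s_{A,B}(Y)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{model:thm}]
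{\bf Step 1: two flat forms.} Let $\tilde G_\CC$ be the simply connected complex
Lie group with Lie algebra $\tg_\CC$. It has a complex conjugation, and
connected immersed subgroups $G_\CC$ and $\hat G_\CC$. For $z$ in a small ball
$\Sigma\subset\tg$ around $0$, factorize
$$\exp(2iz)=g(z)^{-1}\hat g(z),\qquad g(z)\in G_\CC,\quad\hat g(z)\in\hat G_\CC,$$
with smooth factors which equal the identity at $z=0$. Define maps
$\Sigma\to\tilde G_\CC$ by
$$\gamma_-=\exp(iz),\qquad\gamma_+=g\,\gamma_-=\hat g\,\bar\gamma_- .$$
The forms $A_\pm=\gamma_\pm^{-1}d\gamma_\pm$ are flat. The forms
$C_\pm=C_{A_\pm}$ are closed, being pull-backs of the bi-invariant Cartan
$3$-form. We have
$$A_+-A_-=\Ad_{\gamma_-}^{-1}(g^{-1}dg),\qquad
A_+-\bar A_-=\Ad_{\bar\gamma_-}^{-1}(\hat g^{-1}d\hat g).$$
At each point, each of these differences takes values in an isotropic
subalgebra. So for the pairs $(A_+,A_-)$ and $(A_+,\bar A_-)$, the terms
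containing $\Delta$ in lemma \ref{model:lemma} vanish.

\smallskip\noindent
{\bf Step 2: the ball $N$.} Let $\Psi=\la A_+\wedge(A_--\bar A_-)\ra$. By lemma
\ref{model:lemma} $(2)$,
\begin{equation}\label{model:dpsi}
d\la A_+\wedge A_-\ra=C_--C_+,\qquad d\Psi=C_--\bar C_- .
\end{equation}
In particular $\re\Psi$ is closed. Write $z=x+y$ with $x\in\g$ and $y\in\hg$. At
the origin $dg=-2i\,dx$, so there
\begin{equation}\label{model:origin}
A_-=i(dx+dy),\qquad A_+=i(dy-dx),\qquad
\Psi=2\la A_+\wedge A_-\ra=4\la dx\wedge dy\ra .
\end{equation}
Thus $\re\Psi$ is a symplectic form near $0$. As $\sigma$ is symmetric, the
vectors $V_\tau=\tau-\sigma\tau$, $\tau\in\g$, form a Lagrangian subspace of
$T_0\Sigma$. By Darboux's theorem there is a Lagrangian ball $N\subset\Sigma$
through $0$ with this tangent space. From now on all forms are pulled back to
$N$, where $\bar\Psi=-\Psi$.

\smallskip\noindent
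{\bf Step 3: the bundles $\ell_\pm$.} By the Poincar\'e lemma there is a real
$2$-form $R$ on $N$ with $dR=\frac12\re C_-$ and $R|_0=0$. Put
$$B_-=R+\tfrac14\Psi,\qquad B_+=B_--\tfrac12\la A_+\wedge A_-\ra ,$$
and let $\ell_\pm$ be the image of $s_\pm=s_{A_\pm,B_\pm}$. By
\eqref{model:dpsi} we have $dB_\pm=\frac12C_\pm$. So $\ell_\pm$ are isotropic
and involutive, and they have rank $m$. By lemma \ref{model:lemma} $(1)$ and the
definition of $B_+$, the bundle $\ell_+$ is orthogonal to $\ell_-$. It is also
orthogonal to $\bar\ell_-$, because
$$B_+-\bar B_-+\tfrac12\la A_+\wedge\bar A_-\ra
=B_--\bar B_--\tfrac12\Psi=-\tfrac14(\Psi+\bar\Psi)=0 .$$

\smallskip\noindent
{\bf Step 4: positivity and the value at $0$.} By \eqref{model:origin}, the
forms $B_\pm$ vanish on $T_0N$. Define $k_\tau\in T^*_0N$ by
$k_\tau(V_{\tau'})=\la\sigma\tau,\tau'\ra$. Then \eqref{model:origin} gives, at
the origin,
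\begin{equation}\label{model:values}
s_+(V_\tau)=-i(\tau+\sigma\tau)+V_\tau+k_\tau,\qquad
s_-(V_\tau)=i(\tau-\sigma\tau)+V_\tau-k_\tau ,
\end{equation}
where the three terms lie in $\tg_\CC$, $T_0N$ and $T_0^*N$. Hence
$$\la s_\pm(V_\tau),\overline{s_\pm(V_{\tau'})}\ra=\pm4\la\sigma\tau,\tau'\ra .$$
After shrinking $N$, we have $\pm\la v,\bar v\ra>0$ for all $0\ne v\in\ell_\pm$.
As $\tg\times\TT N$ has rank $4m$, lemma \ref{pre:ell} gives a generalized
K\"ahler structure. Finally,
\begin{align*}
s_+(V_\tau)-s_-(V_\tau)&=-2i(\tau+ik_\tau)\in L_1,\\
s_+(V_\tau)-\overline{s_-(V_\tau)}&=-2i(\sigma\tau+ik_\tau)\in L_2,
\end{align*}
which means that $\cJ_1k_\tau=\tau$ and $\cJ_2k_\tau=\sigma\tau$.
\end{proof}

\begin{remark}\label{model:credit}
The factors in step 1 satisfy $g\,\bar{\hat g}^{-1}=\hat g\,\bar g^{-1}$. So
$\Sigma$ is a piece of a real locus in the complexification of the double
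groupoid of Lu and Weinstein \cite{LW2}. For exact Courant algebroids, the
description of generalized K\"ahler metrics by Lagrangian submanifolds of such a
real locus is the main theorem of \cite{AGJ}. Step 2 carries that idea over to
$\tg\times\TT N$, though the proof does not rely on their results.
\end{remark}

\section{Realization of dual pairs}\label{real}

\begin{theorem}\label{real:main}
Let $Q$ and $\hat Q$ be Poisson--Lie $T$-dual generalized K\"ahler manifolds for
a double $(\tilde G,G,\hat G)$, with correspondence space $(P,\cT P,\rho)$. Then
a neighbourhood $M$ of $P\times\{0\}$ in $P\times\RR^m$ is a bi-Hamiltonian
manifold with the following properties.
\begin{enumerate}
\item $M_0=P\times\{0\}$, $\cT M_0=\cT P$, and the induced action is $\rho$.
\item Both reductions exist, and they are $Q$ and $\hat Q$ with their given
generalized K\"ahler structures.
\item $d\mu=\sigma\circ d\hat\mu$ along $M_0$, where $\sigma:\g\to\hg$ is any
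prescribed symmetric positive definite map.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $N$ and $\ell_\pm^N\subset(\tg\times\TT N)_\CC$ from theorem
\ref{model:thm}, and let $\ell_\pm^{\cC}\subset\cC_\CC$ define the structure
which induces those of $Q$ and $\hat Q$. On $P\times N$ consider the product
$\cT P\times\TT N$, which is exact. As $\rho(\tg)$ is non-degenerate, there is
an orthogonal decomposition
\begin{equation}\label{real:split}
\cT P\times\TT N=\rho(\tg)^\perp\oplus\bigl(\rho(\tg)\oplus\TT N\bigr),
\end{equation}
where $\rho(\tg)^\perp$ is taken in $\cT P$. The first summand is the pull-back
of $\cC$ from $\tilde Q$. The second is the pull-back of $\tg\times\TT N$ from
$N$: in a basis $\xi_j$ of $\tg$, the section $\sum u_j\xi_j+X+\alpha$ pulls
back to $\sum u_j\rho(\xi_j)+X+\alpha$.

Both pull-back maps preserve brackets. For the first this is the definition of
$\cC$. For the second it follows from \eqref{pre:rules} and
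\eqref{model:bracket}, since $\rho$ preserves brackets and pairings and the
$u_j$ are constant along $P$. Moreover, the two kinds of sections commute.
Indeed, let $\fY$ be a $\tilde G$-invariant section of $\rho(\tg)^\perp$ over
$P$. Then $\fY*\rho(\xi_j)=-\rho(\xi_j)*\fY=0$, $a(\fY)u_j=0$ and
$\fY*(X+\alpha)=0$. The brackets in the opposite order vanish too, because
\eqref{real:split} is orthogonal.

It follows that the isotropic subbundles
$$\ell_\pm=\ell_\pm^{\cC}\oplus\ell_\pm^N$$
are involutive. They satisfy the other conditions of lemma \ref{pre:ell}, since
both summands do. So they define a generalized K\"ahler structure on
$P\times N$.

The conormal bundle of $M_0=P\times\{0\}$ is $K=P\times T_0^*N$, so that
$K^\perp/K=\cT P$. By theorem \ref{model:thm},
\begin{equation}\label{real:level}
\cJ_1k_\tau=\rho(\tau),\qquad\cJ_2k_\tau=\rho(\sigma\tau)\qquad\text{along }M_0 .
\end{equation}
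Thus $\pi_1$ maps $K$ isomorphically onto the tangent spaces of the $G$-orbits,
and $\pi_2$ maps it isomorphically onto those of the $\hat G$-orbits. We apply
proposition \ref{app:moment} to $(\pi_1,G)$, and again with the two subgroups
exchanged to $(\pi_2,\hat G)$. On a common neighbourhood $M$ of $M_0$ we obtain
Poisson submersions $\mu$ and $\hat\mu$, both with level set $M_0$, such that
$$\pi_1\mu^*\hat\theta_\tau=\tau_P,\qquad
\pi_2\hat\mu^*\theta_{\hat\tau}=\hat\tau_P\qquad\text{along }M_0 .$$
Since $\pi_1$ and $\pi_2$ are injective on $K$, comparison with
\eqref{real:level} gives
$$\mu^*\hat\theta_\tau=k_\tau=\hat\mu^*\theta_{\sigma\tau}
\qquad\text{along }M_0 .$$
This is $(3)$. Together with \eqref{real:level} it shows that
$\fX_\xi=\rho(\xi)$ along $M_0$ for all $\xi\in\tg$. So $M$ is bi-Hamiltonian
and $(1)$ holds.

The bundle $K+\cJ_1K+\cJ_2K+\cG K$ has rank $4m$ and lies in the second summand
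of \eqref{real:split}, so it equals that summand. Hence $W=\rho(\tg)^\perp$. On
this bundle $(\cJ_1,\cJ_2)$ is the pull-back of the given structure on $\cC$,
which proves $(2)$.
\end{proof}

Theorem \ref{model:thm} also supplies dual pairs to which the last theorem
applies.

\begin{corollary}\label{real:exist}
For every double $(\tilde G,G,\hat G)$ there is a ball $N'\subset\RR^m$ such
that $(\tilde G/G)\times N'$ and $(\tilde G/\hat G)\times N'$ carry
Poisson--Lie $T$-dual generalized K\"ahler structures. They are the reductions
of a bi-Hamiltonian manifold of dimension $4m$. If $\hg$ is not abelian, the
action of $\g$ on this manifold preserves none of $\cJ_1$, $\cJ_2$, $\cG$.
\end{corollary}
\begin{proof}
Let $\tg^-$ be $\tg$ with the opposite pairing. The diagonal is maximal
isotropic in $\tg\oplus\tg^-$. So the construction of $E_Z$ in
\S\ref{pre:double} gives an exact Courant algebroid
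$\tilde G\times(\tg\oplus\tg^-)$ on $\tilde G$, on which the first summand
generates a principal action of $\tilde G$. Take its product with $\TT N'$, over
$P=\tilde G\times N'$. Then $\cC=\tg^-\times\TT N'$. For a suitable $N'$ this
has a generalized K\"ahler structure, by theorem \ref{model:thm} applied to the
Manin triple $(\tg^-,\g,\hg)$. The remaining claims follow from theorems
\ref{real:main} and \ref{red:rigid}.
\end{proof}

In the abelian case we get the invariance which corollary \ref{bi:abelian}
excludes in all other cases.

\begin{prop}\label{real:torus}
If $\tilde G$ is abelian, then $M$ in theorem \ref{real:main} can be chosen so
that the sections $\fX_\xi$ generate an action of $\tilde G$ on all of $\cT M$
which preserves $\cJ_1$ and $\cJ_2$.
\end{prop}
\begin{proof}
Now \eqref{model:origin} holds on all of $\Sigma$. We may take for $N$ a ball in
the linear space $\{V_\tau\}$, and $R=0$. Then $B_\pm=0$, and
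\eqref{model:values} holds at every point of $N$. Hence \eqref{real:level} holds
on all of $M=P\times N$. Put
$$\mu(q,V_\tau)=\exp(\sigma\tau),\qquad\hat\mu(q,V_\tau)=\exp(\tau),$$
with $N$ so small that these maps are injective in $\tau$. Then
$\mu^*\hat\theta_\tau=k_\tau=\hat\mu^*\theta_{\sigma\tau}$ on $M$. The maps are
Poisson, since $\pi_j(k_\tau,k_{\tau'})=0$, and $\fX_\xi=\rho(\xi)$ on $M$.
Finally, $\rho(\xi)*$ annihilates the pulled back sections that span $\ell_\pm$.
\end{proof}

\subsection{Example}
Let $(Q,h)$ and $(\hat Q,\hat h)$ be principal torus bundles with invariant
closed $3$-forms over a connected base, which are $T$-dual in the sense of
\cite{BEM,CG}. On their fibre product $P$, with projections $p$ and $\hat p$,
this means that $\hat p^*\hat h-p^*h=dF$ for an invariant $2$-form $F$ which
pairs the fibres of $p$ and $\hat p$ non-degenerately. Let $G$ and $\hat G$ be
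the structure groups of $p$ and $\hat p$. On $TP\oplus T^*P$, twisted by $p^*h$,
the sections $\rho(\tau)=\tau_P$ and
$\rho(\hat\tau)=\hat\tau_P+\iota_{\hat\tau_P}F$ define a principal action of
$G\times\hat G$, and definition \ref{bi:tdual} becomes the duality of \cite{CG}.
By proposition \ref{real:torus}, every $T$-dual pair of invariant generalized
K\"ahler structures comes from a bi-Hamiltonian torus action in the sense of
\cite{Hu}. This is the converse of \cite[Theorem 5.8]{Hu}.

\section{Action of the double off the level set}\label{obs}

On a bi-Hamiltonian manifold put $X_\xi=a(\fX_\xi)$. The map $\xi\mapsto X_\xi$
preserves brackets on $\g$ and on $\hg$, and it preserves the mixed brackets
along $M_0$. We show that one cannot ask for more in general.

\begin{theorem}\label{obs:thm}
Let $(\tilde G,G,\hat G)$ be a double with $\tilde G$ simply connected and
$\hat GG$ dense in $\tilde G$. Suppose that there is a bi-Hamiltonian manifold
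on which $[X_\xi,X_\eta]=X_{[\xi,\eta]}$ near $M_0$ for all $\xi,\eta\in\tg$.
Then the Lie algebra $\Ad_d\g\cap\hg$ is abelian for every $d\in\tilde G$.
\end{theorem}
\begin{proof}
The Lie derivatives $\cL_{X_\xi}$ define an action of $\tg$ on the conormal
bundle $K$. It is given by linear vector fields over complete vector fields on
$M_0$, and these are complete. By Palais' theorem \cite{Palais}, it integrates
to a right action of $\tilde G$ on $K$.

Let $u:K\to\g$ and $\hat u:K\to\hg$ be the fibrewise isomorphisms with
$u(\mu^*\hat\theta_\tau)=\tau$ and $\hat u(\hat\mu^*\theta_{\hat\tau})=\hat\tau$.
Along $M_0$ we have $\iota_{X_{\tau'}}d\alpha_\tau=0$, and so
$\cL_{X_\tau}\alpha_{\tau'}=\alpha_{[\tau,\tau']}$. The same holds for $\hg$.
Therefore
$$u(kg)=\Ad_g^{-1}u(k),\qquad\hat u(k\hat g)=\Ad_{\hat g}^{-1}\hat u(k)
\qquad(g\in G,\ \hat g\in\hat G).$$
Since $\rho$ preserves the pairing, for $k$ and $k'$ in the same fibre
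\begin{equation}\label{obs:metric}
\la u(k),\hat u(k')\ra=\la\cJ_1k,\cJ_2k'\ra=\la\cG k,k'\ra .
\end{equation}

Fix $x\in M_0$. For $d\in\tilde G$, define an isomorphism $j_d:K_x\to\Ad_d\g$
and a bilinear form $H_d$ on $K_x$ by
$$j_d(k)=\Ad_d\,u(kd),\qquad H_d(k,k')=\la j_d(k),\hat u(k')\ra .$$
They depend smoothly on $d$, and $j_{dg}=j_d$ for $g\in G$. So
$$H_{\hat gg}(k,k')=\la\Ad_{\hat g}u(k\hat g),\hat u(k')\ra
=\la u(k\hat g),\hat u(k'\hat g)\ra,$$
which is symmetric and positive definite by \eqref{obs:metric}. By density,
$H_d$ is symmetric and positive semi-definite for every $d$.

Now fix $d$ and put $\mathfrak a=\Ad_d\g\cap\hg$. The left kernel of $H_d$ is
$j_d^{-1}(\mathfrak a)$ and the right kernel is $\hat u^{-1}(\mathfrak a)$. By
symmetry they are the same subspace $K'\subset K_x$. Let $\xi\in\tg$ and
$d_t=\exp(t\xi)d$, and denote derivatives at $t=0$ by a dot. For $k\in K'$, the
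function $H_{d_t}(k,k)\ge0$ vanishes at $t=0$, so $\dot H(k,k)=0$. By
polarization $\dot H=0$ on $K'\times K'$.

On the other hand, $\Ad_{\exp(-t\xi)}j_{d_t}(k)\in\Ad_d\g$ for all $t$. So the
derivative of $j_{d_t}(k)$ equals $[\xi,j_d(k)]$ modulo $\Ad_d\g$. For $k'\in K'$
the vector $\hat u(k')\in\mathfrak a$ is orthogonal to $\Ad_d\g$. Thus, for
$k,k'\in K'$,
$$0=\dot H(k,k')=\la[\xi,j_d(k)],\hat u(k')\ra=\la\xi,[j_d(k),\hat u(k')]\ra .$$
As $\xi$ is arbitrary and $j_d(K')=\hat u(K')=\mathfrak a$, we get
$[\mathfrak a,\mathfrak a]=0$.
\end{proof}

\subsection{Example}\label{obs:example}
Let $\tilde G=SL_2(\CC)\times SL_2(\CC)$, as a real group, with the pairing
$\re(\tr\xi_1\eta_1-\tr\xi_2\eta_2)$. Let $G$ be the diagonal. Let $\hat G$
consist of the pairs $(b_+,b_-)$ of an upper and a lower triangular matrix whose
diagonal parts are inverse to each other. This is the standard factorizable
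double, and $\tilde G$ is simply connected.

The products $b_+b_-^{-1}$ are exactly the matrices in $SL_2(\CC)$ with non-zero
lower right entry. So $\hat GG$ consists of the pairs $(d_1,d_2)$ for which
$d_1d_2^{-1}$ is such a matrix, and it is dense. For $d=(w,1)$ with
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$$\Ad_d\g\cap\hg=\{(w\zeta w^{-1},\zeta):\zeta\in\mathfrak{sl}_2(\CC)
\text{ lower triangular}\},$$
which is not abelian. This double has dual pairs, by corollary \ref{real:exist},
and each of them comes from a bi-Hamiltonian manifold, by theorem
\ref{real:main}. By theorem \ref{obs:thm}, none of them comes from one on which
the $X_\xi$ form an action of $\tg$.

\begin{remark}
We do not know whether the $X_\xi$ can form an action of $\tg$ on $M$ for some
other non-abelian double. We also make no claim, in the non-abelian case, that
the vector fields $X_\xi$ of theorem \ref{real:main} are complete away from
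$M_0$.
\end{remark}

\section{Appendix: Moment maps near a coisotropic submanifold}\label{app}

\subsection{}
Let $(M,\pi)$ be a Poisson manifold and $M_0$ a closed submanifold with conormal
bundle $K$. Suppose that $\pi$ maps $K$ injectively into $TM_0$. Then $M_0$ is
coisotropic, and
$$L_0=\{\pi\alpha+\alpha|_{TM_0}:\alpha\in T^*M|_{M_0},\ \pi\alpha\in TM_0\}
\subset\TT M_0$$
is a smooth Dirac structure, with $L_0\cap TM_0=\pi K$. We use the following
Poisson version of Gotay's theorem.

\begin{theorem}[Geudens {\cite[Proposition 5.1]{Geudens}}]\label{app:gotay}
Let $M_0$ be embedded as above in two Poisson manifolds, with the same induced
Dirac structure $L_0$. Then there is a Poisson diffeomorphism between
neighbourhoods of $M_0$ which is the identity on $M_0$.
\end{theorem}

The cited proposition states that every coisotropic embedding of $(M_0,L_0)$
factors through the model of Cattaneo and Zambon \cite{CZ}, which is a
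neighbourhood of the zero section in $(L_0\cap TM_0)^*$. In our case the model
has the dimension of $M$, so it is identified with a neighbourhood of $M_0$ in
each of the two manifolds.

\begin{prop}\label{app:moment}
Let $(\tilde G,G,\hat G)$ be a double, and let $G$ act freely and properly on a
closed submanifold $M_0$ of a Poisson manifold $(M,\pi)$. Suppose that $\pi$
maps $K$ isomorphically onto the tangent spaces of the orbits. Then on a
neighbourhood of $M_0$ there is a Poisson submersion $\mu$ to $\hat G$ with
$\mu^{-1}(\hat e)=M_0$ and $\pi\mu^*\hat\theta_\tau=\tau_{M_0}$ along $M_0$ for
all $\tau\in\g$.
\end{prop}
\begin{proof}
We identify $M_0$ with $M_0\times\{\hat e\}\subset M_0\times\hat G$. By theorem
\ref{app:gotay}, it is enough to find a Poisson structure near this submanifold
which induces $L_0$, and for which the projection to $\hat G$ has the required
properties. Consider on $M_0\times\hat G$ the vector fields
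$$Y_\tau=(\tau_{M_0},\hat\pi\hat\theta_\tau).$$

\smallskip\noindent
{\bf Step 1.} \emph{Near $M_0$ there is a closed $2$-form $\omega$ with
$\iota_{Y_\tau}\omega=\hat\theta_\tau$ whose pull-back to $M_0$ is zero.}

Let $Z=G\backslash\tilde G$ and $E_Z$ be as in \S\ref{pre:double}. The map
$\hat g\mapsto G\hat g$ identifies a neighbourhood $U$ of $\hat e$ with a
neighbourhood of the $G$-fixed point $z_0=G$ of $Z$. Over $U$, the anchor of
$\hat\tau\in\hg$ is its left invariant vector field. So $\hg$ is an involutive
isotropic splitting, which identifies $E_Z|_U$ with $\TT U$. The anchor of
$\tau\in\g$ at $\hat g$ is the right translate of $\pr_{\hg}\Ad_{\hat g}\tau$,
which is $\hat\pi\hat\theta_\tau$ by \eqref{pre:pi}. Hence the constant section
$\tau$ corresponds to $\hat\pi\hat\theta_\tau+\hat\theta_\tau$.

The sections $\varepsilon_\tau=\tau_{M_0}+\tau$ define a principal action of $G$
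on $\TT M_0\times E_Z$, with zero pairing. Over $M_0\times U$ they are
$\varepsilon_\tau=Y_\tau+\hat\theta_\tau$. Let $q$ be the projection to
$(M_0\times Z)/G$, which contains $Q=(M_0\times\{z_0\})/G$ as a closed
submanifold. Choose an isotropic splitting of the reduced Courant algebroid, and
let $h$ be its curvature. Its preimage in $\TT M_0\times E_Z$ is an invariant
isotropic splitting which contains all the $\varepsilon_\tau$ and has curvature
$q^*h$. Over $M_0\times U$ this preimage is the graph of a $2$-form $\omega_0$,
and
$$\iota_{Y_\tau}\omega_0=\hat\theta_\tau,\qquad d\omega_0=q^*h .$$
The pull-back of $\omega_0$ to $M_0$ is horizontal, and so is its differential.
So it is the pull-back of a form $b$ on $Q$, with $db=h|_Q$. By the relative
Poincar\'e lemma, on a tubular neighbourhood of $Q$ there is a form $b'$ with
$db'=h$ which pulls back to $b$ on $Q$. Take $\omega=\omega_0-q^*b'$.

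\smallskip\noindent
{\bf Step 2.} Let $r$ be the projection to $M_0$. As $r$ is a submersion and
$\omega$ is closed,
$$L'=\{v+r^*\beta+\iota_v\omega:\ r_*v+\beta\in L_0\}$$
is a Dirac structure near $M_0$. It induces $L_0$ on $M_0$, because $\omega$
pulls back to zero there. By hypothesis $L_0\cap TM_0$ is spanned by the
$\tau_{M_0}$. In particular $Y_\tau+\hat\theta_\tau\in L'$.

We check that $L'$ contains no non-zero vector at points of $M_0$. Suppose that
$r_*v+\beta\in L_0$ and $r^*\beta+\iota_v\omega=0$. Since $L_0$ is isotropic,
$\beta(\tau_{M_0})=0$. Evaluating on $Y_\tau$ then gives $\hat\theta_\tau(v)=0$
for all $\tau$, so $v\in TM_0$. Restricting to $TM_0$ gives $\beta=0$. Thus
$v\in L_0\cap TM_0$, that is, $v=Y_\tau$ for some $\tau$. But then
$\hat\theta_\tau=\iota_v\omega=0$, and $v=0$.

Therefore $L'$ is, near $M_0$, the graph of a Poisson structure $\pi'$, and
$\pi'\hat\theta_\tau=Y_\tau$. This equation shows that the projection to
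$\hat G$ is Poisson. Along $M_0$ it reads $\pi'\hat\theta_\tau=\tau_{M_0}$. So
$\pi'$ maps the conormal bundle injectively into $TM_0$, and theorem
\ref{app:gotay} applies.
\end{proof}

\end{document}
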